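\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nilpotent centers as limits of linear type centers]
{An elementary proof that analytic nilpotent centers are limits of
linear type centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34C05. Secondary 34C14, 34C20.}
\keywords{nilpotent center, Li\'enard system, reversibility, majorant
series}

\begin{abstract}
We give a short proof of the Nilpotent Center Theorem of Giacomini,
Gin\'e and Llibre, which says that every analytic nilpotent center is
a limit of linear type centers. We obtain it in its original form, and
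show that only the second equation needs to be perturbed. No normal
form or reversibility theorem is assumed. Besides basic facts on
planar flows, we use only the classical Cauchy--Kovalevskaya theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

The {\it center problem} asks when the orbits that turn around a
singular point of a planar differential system are closed. If the
eigenvalues at the point are purely imaginary and nonzero, it can be
studied with the Poincar\'e--Liapunov method. This paper concerns the
theorem that carries this method over to nilpotent singular points.

A singular point $p$ is a {\it center} if all the other points of some
neighborhood of $p$ lie on periodic orbits. In that case every small
closed disc $B$ centered at $p$ contains a periodic orbit surrounding
$p$.\footnote{If no orbit through a point of $B\setminus\{p\}$ stayed
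in $B$, take points tending to $p$ and a limit $q\in\partial B$ of
their first exit points. The exit times tend to infinity, so the
backward orbit of $q$ stays in $B$. As this orbit is periodic, we have
a contradiction. Finally, a periodic orbit in $B$ surrounds a singular
point, which can only be $p$.} A center is of {\it linear type} if its
eigenvalues are purely imaginary and nonzero. It is {\it nilpotent} if,
in suitable affine coordinates centered at $p$, the system is
\begin{equation}\label{nil}
\dot x=y+F_1(x,y),\qquad \dot y=F_2(x,y),
\end{equation}
where $F_1$ and $F_2$ have order at least two at the origin. All
functions and changes of variables below are real analytic near the
origin, unless they are called formal.

The following statement, apart from its last sentence, is Theorem 1 of
Giacomini, Gin\'e and Llibre \cite{GGL}.

\begin{theorem}[{\bf Nilpotent Center Theorem}]\label{t1}
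Let the analytic system \eqref{nil} have a center at the origin. Then
there are analytic functions $G_1$ and $G_2$, independent of $\e$ and
vanishing at the origin, such that for every $\e>0$ the origin is a
linear type center of
\begin{equation}\label{per}
\dot x=y+F_1(x,y)+\e xG_1(x,y),\qquad
\dot y=-\e x+F_2(x,y)+\e xG_2(x,y).
\end{equation}
Moreover, one can take $G_1\equiv0$.
\end{theorem}

Theorem \ref{t1} is proved in Section \ref{s2}.

The argument of \cite{GGL} is to make the system reversible in new
coordinates $(u,v)$ and then to add $-\e u$ to $\dot v$. We keep this
last idea. In \cite{GGL} the whole difficulty is contained in the
reversibility theorem of Berthier and Moussu \cite{BM}, which is quoted
there. Also, the resulting perturbation is divisible by $u$, but not
necessarily by $x$.

Garc\'{\i}a, Giacomini, Gin\'e and Llibre \cite{GGGL} later gave a
revised version, in which functions $P$ and $Q$ of order at least two
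replace $xG_1$ and $xG_2$. They regard the previous versions as
incorrectly stated and announce a counterexample, which we have not
examined. The proof below is independent of both papers. It establishes
the existence statement exactly as written above, with the factor $x$,
because none of our changes of variables moves the line $x=0$.

We deduce Theorem \ref{t1} from the following reduction to a Li\'enard
system.

\begin{theorem}\label{t2}
For every analytic function $f(x,y)$ there are analytic functions
$E(x,y)$ and $b(x)$, with $E(0,y)=1$, such that in the variables $x$
and $w=yE(x,y)$ the system $\dot x=y$, $\dot y=f(x,y)$ becomes
\begin{equation}\label{lie}
\dot x=\frac{w}{E},\qquad \dot w=\frac{a(x)+b(x)w}{E},
\qquad\text{where } a(x)=f(x,0)E(x,0)^2 .
\end{equation}
\end{theorem}

Theorem \ref{t2} is proved in Section \ref{s3}.

This normal form is known. For nilpotent singular points the
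convergence of the reduction to Li\'enard form is due to
Str\'o\.zyna and \.Zo{\l}\k{a}dek \cite{SZ}, who estimated an
iterative process at length. Loray \cite[Theorem 1]{Lo} obtained it by
changing only $y$, as we do. He glues foliated complex manifolds into
a family of Riemann spheres and trivializes the family with the
Fischer--Grauert theorem.

Our simplification lies in the proof. We write one evolution equation
for $E$, which would be of Cauchy--Kovalevskaya type but for a division
by $y^2$. This division costs nothing if the majorant series are
expanded at $y=1$ instead of $y=0$. The device is in the spirit of the
abstract Cauchy--Kovalevskaya theorems, see \cite{Ni}, but we need only
the classical one.

\section{Proof of Theorem \ref{t1}}\label{s2}

We need a symmetry property of Li\'enard centers. It goes back to
Cherkas \cite{Ch} for $n=1$; for the nilpotent case see Moussu
\cite{Mo}. We prove it by the classical method of comparing a vector
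field with its mirror image.

\begin{proposition}\label{p3}
Let $c>0$, let $n\ge1$ be an integer, and let $\beta(\xi)$ be analytic.
If the origin is a center of the vector field
\begin{equation}\label{Y}
Y=w\,\partial_\xi+\bigl(-c\,\xi^{2n-1}+\beta(\xi)w\bigr)\partial_w ,
\end{equation}
then $\beta$ is odd.
\end{proposition}

\noindent{\it Proof}: Let $\rho(\xi,w)=(-\xi,w)$, and let
$Y^*=-\rho_*Y$. This is the field \eqref{Y} with $-\beta(-\xi)$ in
place of $\beta(\xi)$, so
\[
\det(Y,Y^*)=-w^2\bigl(\beta(\xi)+\beta(-\xi)\bigr).
\]
An even analytic function does not change sign near $0$. Hence this
determinant does not change sign in a small disc centered at the
origin. In this disc take a periodic orbit $\gamma$ of $Y$ surrounding
the origin, and let $D$ be the compact region that it bounds.

One of the two fields $\pm Y^*$ is, at every point of $\gamma$, either
tangent to $\gamma$ or directed into $D$. Therefore $D$ is positively
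invariant under this field. Indeed, let $N$ be the rotation of $Y$ by a
right angle that points into $D$ along $\gamma$. Adding $\delta N$ with
$\delta>0$ gives a field that points strictly inward, and we let
$\delta\to0$.

Now $\rho(\gamma)$ is a periodic orbit of $Y^*$, and it meets $\gamma$
on the axis $\xi=0$. So $\rho(\gamma)\subset D$, and hence
$\rho(D)\subset D$. Applying $\rho$ we get $\rho(D)=D$. Thus $\gamma$ is
an orbit of both fields, and the determinant vanishes on it. Since
$\gamma$ crosses the axis $\xi=0$ transversally at a point with
$w\ne0$, it follows that $\beta(\xi)+\beta(-\xi)=0$ near $0$. \bbox

\medskip

\noindent{\it Proof of Theorem} \ref{t1}: Let $X$ be the vector field
of \eqref{nil}. In the variables $x$ and $z=y+F_1(x,y)$ the system is
$\dot x=z$, $\dot z=f(x,z)$, with $f$ of order at least two. By Theorem
\ref{t2}, in the variables $x$ and $w=zE(x,z)$ it has the form
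\eqref{lie}, with $a(x)=O(x^2)$. Since $E>0$ near the origin, the
system
\[
x'=w,\qquad w'=a(x)+b(x)w
\]
has a center there.

We have $a\not\equiv0$, because the singular point is isolated. At the
rightmost point of a periodic orbit surrounding the origin we have
$x>0$, $w=0$ and $a(x)=x''\le0$. At the leftmost point we have $x<0$
and $a(x)\ge0$. As there are arbitrarily small such orbits,
\[
a(x)=-c\,x^{2n-1}+O(x^{2n}),\qquad c>0,\quad n\ge2 .
\]
Therefore there is an analytic function $\xi(x)=x+O(x^2)$ such that
\[
\frac{c\,\xi^{2n}}{2n}=-\int_0^x a(r)\,dr,
\qquad\text{and so}\qquad a=-c\,\xi^{2n-1}\xi_x .
\]
In the variables $(\xi,w)$ we get $X=\mu Y$, where $\mu=\xi_x/E$ and
$Y$ is the field \eqref{Y} with $\beta(\xi(x))=b(x)/\xi_x(x)$. By
Proposition \ref{p3}, $\beta$ is odd.

For $\e>0$ let $Y_\e=Y-\e\xi\,\partial_w$. Since $n\ge2$ and
$\beta(0)=0$, its eigenvalues at the origin are $\pm i\sqrt\e$. So
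every orbit near the origin contains an arc joining the two halves of
the axis $\xi=0$. The system of $Y_\e$ is invariant under
$(\xi,w,t)\mapsto(-\xi,w,-t)$, so this arc and its mirror image form a
periodic orbit. Thus $Y_\e$ has a linear type center at the origin. So
does $\mu Y_\e$, because $\mu(0,0)=1$.

Finally we return to the variables $(x,y)$. Since $\xi$ depends only on
$x$, we have $\partial_y=w_y\,\partial_w$, and hence
\[
\mu Y_\e=X-\e\,\frac{\mu\,\xi}{w_y}\,\partial_y .
\]
This is system \eqref{per} with
\[
G_1=0,\qquad G_2=1-\frac{\mu}{w_y}\cdot\frac{\xi(x)}{x}.
\]
The functions $\mu$, $w_y$ and $\xi(x)/x$ are analytic, independent of
$\e$, and equal to $1$ at the origin. Hence $G_2$ is analytic and
$G_2(0,0)=0$. \bbox

\begin{remark}
{\rm The identity $X=\mu Y$, with $\beta$ odd, also reproves the
theorem of \cite{BM} that a nilpotent center is analytically reversible
up to a change of time. On the other hand, $G_1$ and $G_2$ cannot
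always both be taken equal to zero; see the example in
\cite[Section 4]{GGL}.}
\end{remark}

\section{Proof of Theorem \ref{t2}}\label{s3}

We use the Cauchy--Kovalevskaya theorem in the following form, see
\cite[Chapter 1]{Fo}. {\it If $\Phi$ is analytic near the origin of
$\R^4$, then the problem $V_x=\Phi(x,s,V,V_s)$, $V(0,s)=0$, has a
solution $V(x,s)$ which is analytic near the origin of $\R^2$.}

\medskip

\noindent{\it Proof of Theorem} \ref{t2}: Replacing $f$ by
$f(rx,ry)/r$ amounts to rescaling both variables by $r$. So we may
assume that the Taylor series of $f$ converges absolutely for
$|x|,|y|\le2$.

If $w=yE$, then $\dot x=w/E$ and $\dot w=y^2E_x+f\,(yE)_y$. Hence
\eqref{lie} is equivalent to
\begin{equation}\label{eq}
y^2E_x=R+b(x)y,\qquad\text{where}\quad
R=\frac{f(x,0)E(x,0)^2}{E}-f\,(E+yE_y).
\end{equation}
For a series $h=\sum_{j\ge0}h_j(x)y^j$, put
$Th=\sum_{j\ge2}h_j(x)y^{j-2}$. Whatever $E$ is, $R$ vanishes on $y=0$.
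So $R=R_y(x,0)\,y+y^2\,TR$. Taking $b(x)=-R_y(x,0)$, we see that it is
enough to find an analytic solution of
\begin{equation}\label{ck}
E_x=TR,\qquad E(0,y)=1 .
\end{equation}

We work in the ring of formal series in $x$ whose coefficients are real
power series in $y$ converging for $|y|<2$. Write $E=1+u$ with
$u=\sum_{i\ge1}u_i(y)x^i$. The coefficient of $x^i$ in $TR$ involves
only $f$ and $u_1,\dots,u_i$. Hence \eqref{ck} determines
$u_1,u_2,\dots$ successively, and has a solution in this ring. It
remains to prove that $u$ converges.

For $h=\sum h_{ij}x^iy^j$ in this ring, define
\[
\wh h(x,s)=\sum_{i,j}|h_{ij}|\,x^i(1+s)^j ,
\]
expanded as a formal power series in $x$ and $s$. Its coefficients are
finite and nonnegative. Let $\ll$ denote coefficientwise inequality of
such series. Directly from the definition,
\begin{gather*}
\wh{g\pm h}\ll\wh g+\wh h,\qquad \wh{gh}\ll\wh g\,\wh h,\qquad
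\wh{h(x,0)}\ll\wh h,\\
\wh{h_x}=\partial_x\wh h,\qquad \wh{h_y}=\partial_s\wh h .
\end{gather*}
The key point is that $(1+s)^{j-2}\ll(1+s)^j$ for $j\ge2$, and
therefore
\[
\wh{Th}\ll\wh h .
\]
Put $U=\wh u$. Applying these rules to \eqref{ck}, with
$1/E=\sum_{k\ge0}(-u)^k$, we obtain
\[
U_x\ll\wh f(x,s)\left(\frac{(1+U)^2}{1-U}+1+U+(1+s)U_s\right)
=:\Phi(x,s,U,U_s).
\]
The series $\wh f$ converges for $|x|\le2$, $|s|\le1$. So $\Phi$ is
analytic near the origin of $\R^4$, and its Taylor coefficients are
nonnegative. Let $V$ be the analytic solution of
$V_x=\Phi(x,s,V,V_s)$, $V(0,s)=0$.

Write $U=\sum_{i\ge1}U_i(s)x^i$ and $V=\sum_{i\ge1}V_i(s)x^i$. The
coefficient of $x^i$ in $\Phi(x,s,U,U_s)$ is a polynomial in
$U_1,\dots,U_i$ and their first derivatives, whose coefficients are
series in $s$ with nonnegative terms. Hence $U_k\ll V_k$ for all
$k\le i$ implies $U_{i+1}\ll V_{i+1}$, and by induction $U\ll V$.
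Setting $s=0$ we get, for small $x>0$,
\[
\sum_{i,j}|u_{ij}|\,x^i=U(x,0)\le V(x,0)<\infty .
\]
Thus $u$ converges absolutely for $|x|$ small and $|y|\le1$. So $E$ is
analytic, and then so are $a$ and $b$. \bbox

\end{document}
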